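# A leave-one-out proof of Panchenko's extension of the Vapnik–Chervonenkis inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panchenko (2002) showed that a bound on the median of a normalized empirical process implies a relative deviation inequality of Vapnik–Chervonenkis type. His proof rests on a refinement of Talagrand's kernel inequality for product measures. We give a short proof from first principles: delete one observation and apply $e^{-w}\le 1-w+w^2/2$ to the Doob martingale. The proof lowers the constant from $1.12$ to $0.861$ and covers unbounded nonnegative functions. We also give short proofs of Panchenko's two entropy bounds. The bracketing bound needs no truncation.

## 1. Results and previous work

Let $X_1,\dots,X_n$ be independent with law $P$ on a measurable space $\Omega$, and write

$$Pf=\int f\,dP,\qquad S(f)=\sum_{i=1}^n\bigl(Pf-f(X_i)\bigr).$$

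All functions are measurable and all classes $\mathcal F$ are countable. This includes the setting of [9], where $\Omega$ is assumed finite and $\mathcal F$ is arbitrary. Indeed, on a finite space any event of the form "there exists $f\in\mathcal F$ such that…" is witnessed by a finite subclass, and all our hypotheses pass to subclasses.

The main theorem of Panchenko [9, Theorem 2] is the following statement with $L\approx1.12$.

**Theorem A.** Let $\mathcal F$ be a class of functions $\Omega\to[0,1]$ and let $\varphi:\mathcal F\to(0,\infty)$. Suppose that $M\in\mathbb R$ satisfies

$$\mathbb P\Bigl(\sup_{f\in\mathcal F}\frac{S(f)}{\varphi(f)}\ge M\Bigr)\le\frac12. \tag{1}$$

Then for every $u>0$,

$$\mathbb P\Bigl(\exists f\in\mathcal F:\ S(f)\ge M\varphi(f)+2\sqrt{Lnu\,Pf}\Bigr)\le 2e^{-u}.$$

We prove Theorem A for every

$$L>L_0:=\frac12+\frac1{4\log2}=0.8606\ldots$$

by deducing it from a stronger statement.

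**Theorem 1.** Let $\mathcal F$ be a class of nonnegative functions in $L_2(P)$ and let $a:\mathcal F\to\mathbb R$. Suppose that

$$\mathbb P\bigl(S(f)\le a(f)\text{ for all }f\in\mathcal F\bigr)\ge\tfrac12 .$$

Then for every $t\ge0$,

$$\mathbb P\Bigl(\exists f\in\mathcal F:\ S(f)>a(f)+(1+t)\sqrt{nPf^2}\Bigr)\le e^{-t^2/2}.$$

### Previous approaches

*The kernel method.* The proof in [9] invokes an exponential moment bound for a distance to a set, defined by optimizing over probability measures on that set. This bound is Panchenko's refinement [8] of a theorem of Talagrand [13], and it contains most of the difficulty. A convex duality argument then gives Theorem A.

*Symmetrization.* Panchenko [10] later found an easier route to related inequalities, with a sample-dependent variance and different constants. It combines a symmetrization lemma with Talagrand's convex distance inequality on the discrete cube.

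*The entropy method.* Ledoux [4] simplified the proof of Talagrand's inequality for empirical processes, and sharp forms are due to Bousquet [1] and Klein and Rio [3]. These involve a uniform bound on the functions, which is lost when $f$ is divided by $\sqrt{Pf}$.

The closest result I know is Maurer's [6, §5.2]. For a bounded function $g$ of independent variables,

$$\mathbb P(\mathbb Eg-g>t)\le e^{-t^2/(2V)},\qquad V=\Bigl\|\sum_i\mathbb E_{X_i}\bigl(g-\inf_{x_i}g\bigr)^2\Bigr\|_\infty ,$$

where $\mathbb E_{X_i}$ integrates over $X_i$ alone. Together with the Efron–Stein inequality [2] and observation (2) below, this also yields Theorem 1 for bounded functions, though I have not seen that deduction in print. Maurer's proof uses tensorization of entropy, Herbst's argument, an integral formula for entropy in terms of tilted variances, and a monotonicity property of tilted expectations.

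*VC classes.* Portier [12] recently gave elementary proofs of relative deviation inequalities in terms of shatter coefficients. These do not cover Theorem A, which makes no complexity assumption.

### What is new

The main contribution is the proof in Section 2. It uses no isoperimetric, transportation or entropy inequality, and no symmetrization. Its inputs are Jensen's inequality, Markov's inequality and two elementary bounds on the exponential function.

Two of its devices are classical. Writing martingale differences through a leave-one-out variable goes back to Yurinskii [16]. The use of $e^{-w}\le1-w+w^2/2$ for lower tails of nonnegative variables, including a martingale version, appears in Maurer [5]. The point here is that they suffice for Theorem A once we *subtract* $M\varphi(f)$ and *divide* by the $L_2$ norm of $f$.

Section 3 treats the entropy bounds of [9] and is not needed for Theorem A. The proof of the bracketing bound is omitted in [9], where it is described as requiring Bernstein's inequality and truncation, as in the standard arguments [7, 11, 15]. We give a complete proof using neither.

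## 2. Proof of the main theorem

**Proof of Theorem 1.** By monotone convergence we may assume that $\mathcal F$ is finite. If $Pf^2=0$, then $S(f)=0$ almost surely, so $a(f)\ge0$ and $f$ can be discarded. Regard the remaining functions as an indexed family, and divide each $f$ and its threshold $a(f)$ by $\sqrt{nPf^2}$. We may thus assume that $Pf^2=1/n$ for all $f$. Put

$$Z=\max_f\Bigl(nPf-a(f)-\sum_{j}f(X_j)\Bigr),\qquad Z_i=\max_f\Bigl(nPf-a(f)-\sum_{j\ne i}f(X_j)\Bigr).$$

We know that $\mathbb P(Z\le0)\ge\frac12$, and we must show that $\mathbb P(Z>1+t)\le e^{-t^2/2}$.

Let $f_i$ be the first function attaining the maximum in $Z_i$. All functions are nonnegative, and $f_i$ is a candidate in the maximum defining $Z$. Therefore

$$0\le Z_i-Z\le f_i(X_i). \tag{2}$$

Neither $Z_i$ nor $f_i$ depends on $X_i$.

Write $\mathbb E_i=\mathbb E[\,\cdot\mid X_1,\dots,X_i]$, and set $W_i=\mathbb E_i(Z_i-Z)\ge0$ and $m_i=\mathbb E_{i-1}W_i$. Applying Jensen's inequality and then integrating over $X_i$ first, we get

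$$\mathbb E_{i-1}W_i^2\le\mathbb E_{i-1}\bigl[f_i(X_i)^2\bigr]=1/n .$$

Since $\mathbb E_iZ_i=\mathbb E_{i-1}Z_i$, the martingale differences of $Z$ are

$$D_i:=\mathbb E_iZ-\mathbb E_{i-1}Z=m_i-W_i .$$

In particular $\mathbb ED_i^2\le1/n$. For $\lambda\ge0$, the inequalities $e^{-w}\le1-w+w^2/2$ (valid for $w\ge0$) and $1+x\le e^x$ give

$$\mathbb E_{i-1}e^{\lambda D_i}\le e^{\lambda m_i}\Bigl(1-\lambda m_i+\frac{\lambda^2}{2n}\Bigr)\le e^{\lambda^2/(2n)} .$$

Now $Z-\mathbb EZ=\sum_iD_i$, so successive conditioning gives $\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le e^{\lambda^2/2}$. By Markov's inequality with $\lambda=t$,

$$\mathbb P(Z>\mathbb EZ+t)\le e^{-t^2/2}. \tag{3}$$

Finally, the $D_i$ are orthogonal, so $\operatorname{Var}Z\le1$. As $\mathbb P(Z\le0)\ge\frac12$,

$$\mathbb EZ\le2\,\mathbb E(\mathbb EZ-Z)_+=\mathbb E|Z-\mathbb EZ|\le1 .$$

Together with (3), this proves the theorem. ∎

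**Proof of Theorem A for $L>L_0$.** There is nothing to prove if $u\le\log2$. Otherwise define $t>0$ by $u=\log2+t^2/2$, so that $e^{-t^2/2}=2e^{-u}$. By the Cauchy–Schwarz inequality,

$$(1+t)^2\le\Bigl(\frac1{\log2}+2\Bigr)\Bigl(\log2+\frac{t^2}2\Bigr)=4L_0u. \tag{4}$$

If $Pf>0$, then $Pf^2\le Pf$ gives $(1+t)\sqrt{nPf^2}<2\sqrt{Lnu\,Pf}$. If $Pf=0$, then $S(f)=0$ almost surely and (1) forces $M>0$, so $f$ contributes only a null event. Now apply Theorem 1 with $a=M\varphi$. ∎

**Remarks.**

1. The same proof works for any $M$ with $\mathbb P(\sup_f S(f)/\varphi(f)\le M)\ge\frac12$, provided functions with $Pf=0$ are excluded or the inequality inside the event is made strict.

2. The proof of (3) did not use the hypothesis on $a$. For a single function $h\ge0$ in $L_2(P)$, it gives the known bound [5]

$$\mathbb P\bigl(S(h)>t\sqrt{nPh^2}\bigr)\le e^{-t^2/2}. \tag{5}$$

## 3. The entropy bounds

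Let $N:(0,\infty)\to[2,\infty)$ be nonincreasing, and assume that

$$J(r)=\int_0^r\sqrt{\log N(s)}\,ds$$

is finite for every $r>0$. Note that $r\le\frac54J(r)$ and $J(2r)\le2J(r)$. We consider two conditions on a class $\mathcal F$ of functions $\Omega\to[0,1]$.

**(B)** For every $s>0$, the class $\mathcal F$ is covered by at most $N(s)$ brackets $\{f:g\le f\le h\}$ with $0\le g\le h\le1$ and $P(h-g)^2\le s^2$.

**(U)** For every $s>0$ and every finitely supported probability measure $Q$, the class $\mathcal F$ is covered by at most $N(s)$ closed $L_2(Q)$-balls of radius $s$.

**Theorem 2.** Assume (B) and let $K=50$, or assume (U) and let $K=203$. Then with probability at least $24/25$,

$$S(f)\le K\sqrt n\,J(\sqrt{Pf})\quad\text{for all }f\in\mathcal F. \tag{6}$$

Moreover, for every $u>0$, with probability at least $1-2e^{-u}$,

$$S(f)\le K\sqrt n\,J(\sqrt{Pf})+2\sqrt{nu\,Pf}\quad\text{for all }f\in\mathcal F. \tag{7}$$

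To recover the statements of [9], let $N$ be the maximum of $2$ and the bracketing number, or of $2$ and the uniform packing number. (A maximal packing is a cover.) Then (6) gives the median bounds in Theorems 3 and 4 of [9], which assume that these numbers are at least $2$ on $(0,1]$. Inequality (7) gives Corollaries 1 and 2 of [9]. There, taking the maximum with $2$ adds at most $\sqrt{Pf\log2}$ to the integral, and this is at most $\sqrt{u\,Pf}$ in the nontrivial range $u>\log2$.

Inequality (7) follows from (6), Theorem 1 and (4). It remains to prove (6).

### A chaining lemma

As in Talagrand's generic chaining [14], we index approximations by their cardinality. For $k\ge0$ let

$$e_k=\inf\{s>0:\log N(s)\le2^k\},\qquad \inf\emptyset=\infty.$$

Then $e_k$ decreases to $0$. If $s<e_k$, then $2^{k/2}<\sqrt{\log N(s)}$. Summing a geometric series gives

$$\sum_{k\ge0}2^{k/2}\min(r,e_k)=\int_0^r\sum_{k:\,e_k>s}2^{k/2}\,ds\le(2+\sqrt2)J(r). \tag{8}$$

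The infimum defining $e_k$ need not be attained, so for $\eta>0$ we use the radii $r_k=e_k+\eta2^{-k}$. They satisfy $N(r_k)\le\exp(2^k)$ whenever $r_k<\infty$.

**Lemma 3.** Let $\xi$ be a random linear functional on a seminormed space containing $\mathcal F$. Suppose that for every $\eta>0$ there are nonrandom maps $\pi_0,\pi_1,\dots$ from $\mathcal F$ to this space with the following properties, where $\pi_{-1}=0$.

1. The map $\pi_k$ takes at most $\exp(2^{k+1})$ values.
2. $\|f-\pi_kf\|\le\min(\|f\|,r_k)$ for all $f$ and all $k\ge0$.
3. Every link $h=\pi_kf-\pi_{k-1}f$ satisfies $\mathbb P(\xi(h)>t\|h\|)\le e^{-t^2/2}$ for all $t>0$.
4. $\limsup_k\xi(f-\pi_kf)\le0$ for every $f$ and every outcome.

Then, with probability at least $49/50$, we have $\xi(f)\le50J(\|f\|)$ for all $f\in\mathcal F$.

**Proof.** There are at most $\exp(4\cdot2^k)$ links at level $k$. By property 3, outside an event of probability at most $\sum_{k\ge0}\exp(-4\cdot2^k)<1/50$, every link $h$ at every level $k$ satisfies $\xi(h)\le4\cdot2^{k/2}\|h\|$.

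By property 2, the link of $f$ at level $0$ has norm at most $2\|f\|$, and its link at level $k+1$ has norm at most $2\min(\|f\|,r_k)$. Summing the links and using property 4 and (8), we obtain, for all $f$,

$$\xi(f)\le8\|f\|+8\sqrt2\sum_{k\ge0}2^{k/2}\min(\|f\|,r_k)\le 8\|f\|+39\bigl(J(\|f\|)+\eta\bigr)\le50J(\|f\|)+39\eta .$$

The events $\{\xi(f)\le50J(\|f\|)+39\eta\text{ for all }f\}$ decrease as $\eta\downarrow0$, and each has probability at least $49/50$. So does their intersection. ∎

### Proof of (6) under (B)

Use $\xi=S/\sqrt n$ and the $L_2(P)$ seminorm. For each $k$ with $r_k<\infty$, fix a cover as in (B) with $s=r_k$, and let $g_kf$ be the lower endpoint of a bracket containing $f$. If $r_k=\infty$, let $g_kf=0$. Set

$$\pi_kf=\max(g_0f,\dots,g_kf).$$

This map takes at most $\exp(1+2+\dots+2^k)$ values, which gives property 1. Property 2 follows from $0\le g_kf\le\pi_kf\le f$.

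The sequence $\pi_kf$ is nondecreasing, so *every link is nonnegative*. Property 3 is therefore exactly (5). This is why no truncation is needed.

Finally, $f-\pi_kf\ge0$ implies

$$\xi(f-\pi_kf)\le\sqrt n\,P(f-\pi_kf)\le\sqrt n\,r_k\to0,$$

which is property 4. Lemma 3 and $\|f\|\le\sqrt{Pf}$ give (6). ∎

### Proof of (6) under (U)

We symmetrize as in [9]. Let $X'$ be an independent copy of the sample $X$, and let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs. Condition on $(X,X')$, and let $Q$ be the empirical measure of all $2n$ points. We apply Lemma 3 with the $L_2(Q)$ seminorm $\|\cdot\|_Q$ and

$$\xi(h)=\frac1{2\sqrt n}\sum_i\varepsilon_i\bigl(h(X_i')-h(X_i)\bigr).$$

Let $\pi_kf$ be a point nearest to $f$ among $0$ and the centres of an $r_k$-cover given by (U). If $r_k=\infty$, let $\pi_kf=0$. Properties 1 and 2 are immediate. The squares of the coefficients of the $\varepsilon_i$ sum to at most $\|h\|_Q^2$. Hence $\cosh x\le e^{x^2/2}$ and Markov's inequality give property 3, while $|\xi(h)|\le\sqrt n\|h\|_Q$ gives property 4.

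Exchanging $X_i$ and $X_i'$ changes neither $Q$ nor the joint law of the samples, so the signs can be removed. Thus the event

$$G=\Bigl\{\sum_i\bigl(f(X_i')-f(X_i)\bigr)\le100\sqrt n\,J(\|f\|_Q)\text{ for all }f\in\mathcal F\Bigr\}$$

has probability at least $49/50$.

Fix a value of $X$ at which (6) fails for some $f$, and put $p=Pf$. Then $S(f)>0$, so $0\le\sum_if(X_i)<np$. By Chebyshev's and Markov's inequalities, with probability at least $1-\frac14-\frac17>\frac12$ over $X'$,

$$np-2\sqrt{np}\le\sum_if(X_i')\le7np .$$

In that case $\|f\|_Q^2\le Qf\le4p$, and

$$\sum_i\bigl(f(X_i')-f(X_i)\bigr)\ge S(f)-2\sqrt{np}>200\sqrt n\,J(\sqrt p)\ge100\sqrt n\,J(\|f\|_Q).$$

So $G$ fails. Integrating over $X$ shows that (6) fails with probability at most $2\,\mathbb P(G^c)\le1/25$. ∎
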